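# Reflecting hyperplanes and weight functions in generalized Springer theory

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** The generalized Springer correspondence [L3] divides the irreducible equivariant local systems on the unipotent classes of a reductive group $G$ into blocks. It matches each block with the irreducible representations of a Weyl group $\mathcal W$. In [L7], Lusztig attached to each simple reflection of $\mathcal W$ a variety, called a generalized flag manifold, and proved that the dimensions of these varieties define a weight function on $\mathcal W$. He derived a dimension formula from [L3, 2.9] and [L5, 11.2], and evaluated it on each entry of the classification of cuspidal local systems.

We prove this theorem without the formula and without the classification, by showing that conjugate simple reflections have isomorphic generalized flag manifolds. The proof occupies 1.1–1.3. Its only input from Springer theory is the fact, 1.2(b), which makes $\mathcal W$ a Weyl group in the first place.

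The same argument gives the weight functions on the two affine Weyl groups of [L7], attached to $G$ (§2) and to the dual group $G^*$ (§3). We also prove the statement on affine cells left open in [L7, 2.3]. One supplementary step, the numerical comparison of $G$ with $G^*$ in 3.2, still uses the classification; we claim no simplification there.

The description of relative Weyl groups by reflections goes back to [L1, §5] and [H]. An affine version, resting on the classification, is in [LY, 2.4]. Weights of hyperplanes appear in [Br]. The closest precedent for our argument is [L4, §2], where the parameters of a graded Hecke algebra are seen to agree on conjugate reflections. Here these ideas are applied to the generalized flag manifolds themselves.

**0.2. Notation.** Throughout, $G$ is connected and reductive over $\mathbf C$. Centralizers are written $Z_G(x)$, connected centres $\mathcal Z^0_L$, and (pro)unipotent radicals $U_P$. Gothic letters $\mathfrak{g,l,m,q,u}$ denote Lie algebras, and $V^x$ is the fixed space of $x$ in $V$. The longest element of a finite standard parabolic subgroup $W_J$ of a Coxeter group is $w_0^J$. A *weight function* on a Coxeter group is a map $\mathcal L$ to $\mathbf N$ with $\mathcal L(ww')=\mathcal L(w)+\mathcal L(w')$ whenever the lengths add. References to [L6] and [L7] follow the arXiv versions.

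## 1. The finite case

**1.1. Chambers.** Let $\mathfrak H$ be a locally finite set of hyperplanes in a Euclidean affine space $E$, and fix a chamber $A$. Let $\Gamma$ be a group of isometries of $E$ which preserves $\mathfrak H$, acts freely on the set of chambers, and contains the reflections in the walls of $A$.

Crossing one wall at a time, we see that the subgroup generated by these reflections is transitive on chambers. Hence it equals $\Gamma$, and every $H\in\mathfrak H$ is a translate of a wall of $A$, so that $\Gamma$ contains the reflection in $H$. By [B, V, §3], $\Gamma$ is a Coxeter group on the reflections in the walls of $A$. The length of $w$ is the size of the set $\mathfrak H(w)$ of hyperplanes separating $A$ from $wA$.

By a *half-space* we mean a component of $E-H$ with $H\in\mathfrak H$.

(a) *Let $\mu$ be a $\Gamma$-invariant function from half-spaces to $\mathbf N$. Then $\mu$ has the same value $\mu(H)$ on both sides of $H$, and*
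$$w\mapsto\sum_{H\in\mathfrak H(w)}\mu(H)$$
*is a weight function. Its value on the reflection in a wall $H$ of $A$ is $\mu(H)$.*

The reflection in $H$ exchanges the two sides of $H$. The set $\mathfrak H(ww')$ is the symmetric difference of $\mathfrak H(w)$ and $w\mathfrak H(w')$. When the lengths add, these two sets must be disjoint, and so the sums add. This gives (a).

**1.2. The theorem.** Fix an induction datum $(L,\mathcal O,\mathcal E)$. Thus $L$ is a Levi subgroup of a parabolic subgroup $P$ of $G$, and $\mathcal E$ is an irreducible cuspidal local system on a unipotent class $\mathcal O$ of $L$. Fix $x\in\mathcal O$. If $Q$ is a parabolic subgroup, with Levi subgroup $L$, of any connected reductive group $M$, its generalized flag manifold is
$$\mathfrak P(M,Q)=\{hQ\in M/Q;\ h^{-1}xh\in\mathcal OU_Q\}.$$

Let $(W,S_0)$ be the Weyl group of $G$ and let $I\subset S_0$ be the type of $P$. We identify $\mathcal W=N_G(L)/L$ with the group of all $w\in W$ which normalize $W_I$ and are shortest in $wW_I$. For $s\in S_0-I$, let $P_s\supset P$ be the parabolic subgroup of type $I\cup s$, and let $L_s\supset L$ be its Levi subgroup. Put
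$$\sigma_s=w_0^{I\cup s}w_0^I,\qquad \mathcal L_0(s)=\dim\mathfrak P(L_s,P\cap L_s).$$
Since $P_s/P=L_s/(P\cap L_s)$, this is the number defined in [L7, 1.4]. The main theorem of [L7] is as follows.

(a) *$\mathcal W$ is a Weyl group with Coxeter generators $\sigma_s$ $(s\in S_0-I)$, and it has a weight function $\tilde{\mathcal L}_0$ with $\tilde{\mathcal L}_0(\sigma_s)=\mathcal L_0(s)$ for all $s$.*

Cuspidality enters only through the rank one case of [L3, 9.2], whose short proof is recalled in 1.6.

(b) *If $L$ is a Levi subgroup of a maximal proper parabolic subgroup of a connected reductive group $M$, then some $n\in M-L$ normalizes both $L$ and $\mathcal O$.*

After multiplying $n$ by an element of $L$, we may assume that $n$ commutes with $x$.

**1.3. Proof of 1.2(a).** Let $T=\mathcal Z_L^0$ and $E=\mathrm{Hom}(\mathbf C^*,T)\otimes\mathbf R$, with a $\mathcal W$-invariant inner product. Write $\mathfrak g=\mathfrak l\oplus\bigoplus_{\alpha\in R}\mathfrak g_\alpha$, where $R$ is the set of nonzero weights of $T$. Let $\mathfrak H$ consist of the kernels in $E$ of the elements of $R$. The chambers correspond to the parabolic subgroups with Levi subgroup $L$. Each such subgroup is its own normalizer and meets $N_G(L)$ in $L$, so $\mathcal W$ acts freely on the chambers. Let $A$ be the chamber of $P$.

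For a half-space $D$ with boundary $H$, let $M_D\supset Q_D$ be the connected groups with Lie algebras
$$\mathfrak l\oplus\bigoplus_{\alpha|_H=0}\mathfrak g_\alpha\quad\supset\quad \mathfrak l\oplus\bigoplus_{\alpha|_H=0,\ \alpha|_D>0}\mathfrak g_\alpha .$$
Then $M_D$ is reductive, and $Q_D$ is a maximal parabolic subgroup of it with Levi subgroup $L$. Set
$$\mu(D)=\dim\mathfrak P(M_D,Q_D).$$
The walls $H_s$ of $A$ are indexed by $s\in S_0-I$. For the side $D_s$ of $H_s$ containing $A$, we have $(M_{D_s},Q_{D_s})=(L_s,P\cap L_s)$. Hence $\mu(D_s)=\mathcal L_0(s)$.

Apply 1.2(b) to $M_{D_s}$. We get an element $n_s$, commuting with $x$, which represents a nontrivial element of $\mathcal W\cap W_{I\cup s}$. That element fixes $H_s$ pointwise, so it is the reflection in $H_s$. It keeps the positive roots of $L$ positive and makes the other positive roots of $M_{D_s}$ negative, so it equals $\sigma_s$. Thus 1.1 applies to $\mathcal W$. Being a finite reflection group preserving a lattice, $\mathcal W$ is a Weyl group.

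In particular, each $w\in\mathcal W$ is represented by a product $\dot w$ of elements $n_s$. Conjugation by $\dot w$ fixes $x$, preserves $L$ and $\mathcal O$, and carries $(M_D,Q_D)$ to $(M_{wD},Q_{wD})$. It therefore gives an isomorphism
$$\mathfrak P(M_D,Q_D)\cong\mathfrak P(M_{wD},Q_{wD}).$$
So $\mu$ is $\mathcal W$-invariant, and 1.1(a) completes the proof.

**1.4. The values.** The rest of this section is not needed for the theorem. Let $M,Q$ be as in 1.2. Let $U=U_Q$, and let $U^-$ be the radical of the opposite parabolic subgroup containing $L$. The following statement (compare [L5, 11.2]) does not use cuspidality.

(a) *$\mathfrak P(M,Q)$ is a single $Z_M(x)$-orbit. Its dimension is $\dim\mathfrak u^x$, the number of Jordan blocks of $x$ on $\mathfrak u$. In particular, $\mathcal L_0(s)>0$.*

Let $X$ be the intersection of $xU$ with the $M$-class of $x$, and let $X'\subset X$ be the $U$-class of $x$. The operator $\mathrm{Ad}(x)^{-1}-1$ preserves each summand of $\mathfrak m=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$. So its image meets $\mathfrak u$ exactly in the image of $\mathfrak u$. Hence $X$ and its smooth subvariety $X'$ have the same tangent space at $x$, and $X'$ contains a neighbourhood of $x$ in $X$. A suitable one-parameter subgroup of $T$ contracts $xU$ to $x$ and preserves $X$ and $X'$. Therefore $X=X'$.

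Now let $hQ\in\mathfrak P(M,Q)$. Multiplying $h$ on the right by an element of $L$, we may assume $h^{-1}xh\in X$. Since $X=X'$, we get $h\in Z_M(x)U$. This proves transitivity. The orbit has dimension $\dim\mathfrak m^x-\dim\mathfrak q^x=\dim(\mathfrak u^-)^x$. This equals $\dim\mathfrak u^x$, because $\mathfrak u^-$ is dual to $\mathfrak u$.

**1.5. Cells.** For $w\in\mathcal W$ let $\mathfrak P^w=\mathfrak P(G,P)\cap P\dot wP/P$. The following is stated without proof in [L7, 1.6].

(a) *$\mathfrak P^w$ is an affine space of dimension $\tilde{\mathcal L}_0(w)$.*

Let $\mathfrak u_w$ be the sum of the $\mathfrak g_\alpha$ with $\alpha$ positive on $A$ and negative on $wA$. The corresponding unipotent group $U_w$ is normalized by $L$. By the Bruhat decomposition, $u\mapsto u\dot wP$ is an isomorphism from $U_w$ onto $P\dot wP/P$.

If $u\dot wP\in\mathfrak P^w$, then both $x$ and $u^{-1}xu$ lie in $\dot wP\dot w^{-1}$. Hence
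$$x^{-1}u^{-1}xu\in U_w\cap\dot wP\dot w^{-1}=\{1\}.$$
Conversely, if $u\in U_w$ commutes with $x$, then so does $u\dot w$, and $u\dot wP\in\mathfrak P^w$. Thus $\mathfrak P^w\cong Z_{U_w}(x)$, which the logarithm identifies with $\mathfrak u_w^x$. Finally, $\mathfrak u_w$ is the direct sum of the Lie algebras of the $U_{Q_D}$, over the half-spaces $D$ containing $A$ but not $wA$. So (a) follows from 1.4(a).

For the longest element $w_0$ of $\mathcal W$ we have $U_{w_0}=U_P$. Hence 1.4(a) also gives $\dim\mathfrak P(G,P)=\tilde{\mathcal L}_0(w_0)$.

**1.6.** We recall, following [L3], why 1.2(b) holds; no classification is involved. If it failed, the stabilizer of $(L,\mathcal O,\mathcal E)$ in $M$ would be $L$. By the correspondence itself [L3, 6.5], the block of this datum in $M$ would then have only one element.

A unipotent element $u$ lies in a class supporting a member of the block whenever
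$$H_c^{\dim Z_M(u)-\dim Z_L(x)}\big(\{hQ;\ h^{-1}uh\in\mathcal OU_Q\},\tilde{\mathcal E}\big)\ne0,$$
where $\tilde{\mathcal E}$ is the local system obtained from $\mathcal E$. For $u=x$ the degree is $2\dim\mathfrak u^x>0$. In this case the cohomology is nonzero, since the smooth variety $\mathfrak P(M,Q)$ contains the affine space $Z_{U^-}(x)$, of dimension $\dim\mathfrak u^x$, as an open subset. For $u$ in the class induced from $\mathcal O$, the degree is $0$ and the variety is finite and nonempty [LS, 1.3]. So two different classes support members of the block, a contradiction.

## 2. The loop group

**2.1.** From now on $G$ is almost simple and simply connected. Let $\hat G=G(\mathbf C((\epsilon)))$, with affine Weyl group $(\hat W,\hat S_0)$. Let $\hat P=LU_{\hat P}$ be the inverse image of $P$ in $G(\mathbf C[[\epsilon]])$. Let $\hat{\mathcal W}$ consist of the $w\in\hat W$ which normalize $W_I$ and are shortest in $wW_I$.

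Let $\hat S'_0$ be the set of $s\in\hat S_0-I$ such that $I\cup s$ generates a finite group. For such $s$, let $\hat P_s\supset\hat P$ be the parahoric subgroup of type $I\cup s$, and put
$$\sigma_s=w_0^{I\cup s}w_0^I,\qquad\mathcal L_0(s)=\dim\mathfrak P(\hat P_s/U_{\hat P_s},\ \hat P/U_{\hat P_s}).$$

(a) *$\hat{\mathcal W}$ is an affine Weyl group with Coxeter generators $\sigma_s$ $(s\in\hat S'_0)$. The assignment $\sigma_s\mapsto\mathcal L_0(s)$ defines a weight function on it, extending $\tilde{\mathcal L}_0$.*

The space $E$ is the fixed space of $W_I$ in the apartment of $\hat W$, so $\hat{\mathcal W}$ acts on it. In 1.3, replace the weights $\alpha$ by the affine functions $\alpha+j$ $(\alpha\in R,\ j\in\mathbf Z)$, and the spaces $\mathfrak g_\alpha$ by $\mathfrak g_\alpha\epsilon^j$.

The chambers are now the facets of the apartment which are open in $E$. An element of $\hat W$ stabilizing such a facet fixes it pointwise, and so lies in $W_I$. Hence $\hat{\mathcal W}$ acts freely on the chambers. The chamber $A$ of $\hat P$ is a simplex, with walls indexed by $\hat S'_0$.

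The group $M_D$ is a Levi subgroup of the parahoric subgroup attached to a generic point of the boundary of $D$. It is thus connected and reductive over $\mathbf C$. For $D=D_s$, the pair $(M_D,Q_D)$ maps isomorphically onto $(\hat P_s/U_{\hat P_s},\hat P/U_{\hat P_s})$. The last two paragraphs of 1.3 now give the Coxeter generators and the weight function as before. The group is an affine Weyl group because $A$ is a simplex. For $s\in S_0-I$, neither $\sigma_s$ nor $\mathcal L_0(s)$ has changed. This proves (a).

**2.2.** We keep the name $\tilde{\mathcal L}_0$ for the extended weight function. The next statement is conjectured in [L7, 2.3].

(a) *For $w\in\hat{\mathcal W}$, the variety $\{h\hat P\in\hat P\dot w\hat P/\hat P;\ h^{-1}xh\in\mathcal OU_{\hat P}\}$ is an affine space of dimension $\tilde{\mathcal L}_0(w)$.*

Only finitely many functions $\alpha+j$ are positive on $A$ and negative on $wA$. They define a finite-dimensional unipotent group $U_w$ normalized by $L$. The affine Bruhat decomposition identifies $U_w$ with $\hat P\dot w\hat P/\hat P$ by $u\mapsto u\dot w\hat P$. The proof of 1.5(a) then applies word for word.

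## 3. The dual group

**3.1.** For each induction datum, [L7, 3.1] lists the following objects, extracted from the classification of character sheaves. We take that list as their definition (see 3.3).

- The affine Weyl group $(W^a,S)$ of the connected centralizer of a certain semisimple element of $G^*$.
- An automorphism $\gamma$ of $(W^a,S)$, coming from the finite Dynkin diagram.
- A subgroup $W'=W^a_{J'}$, where $J'$ is a $\gamma$-stable set of non-affine nodes.
- The two-sided cell $\mathbf c\subset W'$ of a unipotent cuspidal representation $\rho$ of a group of type $(W',\gamma)$ over $\mathbf F_q$.

Let $\mathcal W^a$ consist of the $\gamma$-fixed $w\in W^a$ which normalize $W'$ and are shortest in $wW'$. Let $K$ be the set of $\gamma$-orbits $k\subset S-J'$ with $W^a_{J'\cup k}$ finite, and put $\tau_k=w_0^{J'\cup k}w_0^{J'}$.

We use the following facts about unipotent cuspidal representations [L6, 0.3, 0.6, 25.1, 25.2]. The element $\tau_k$ lies in $\mathcal W^a$ and preserves $\rho$, hence $\mathbf c$. The $\mathbf a$-function is constant on $\mathbf c\tau_k$. The number
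$$\mathcal L(k)=\mathbf a(\mathbf c\tau_k)-\mathbf a(\mathbf c)$$
is positive, and $q^{\mathcal L(k)}$ is the parameter at $\tau_k$ of the Hecke algebra of the representation induced from $\rho$. The last fact is the interpretation given in [L7, 3.3].

(a) *$\mathcal W^a$ is an affine Weyl group with Coxeter generators $\tau_k$, and $\tau_k\mapsto\mathcal L(k)$ defines a weight function on it.*

Let $E^*$ be the fixed space of $W'$ and $\gamma$ in the apartment of $W^a$. Consider the hyperplanes of $E^*$ cut out by the affine roots. Each chamber lies in a facet with stabilizer $W'$, so $\mathcal W^a$ acts freely on the chambers. The $\gamma$-fixed part of the standard facet of type $J'$ is a bounded chamber, with walls indexed by $K$. The element $\tau_k\neq 1$ fixes the $k$-th wall, so it is the reflection in that wall. Thus 1.1 applies, and $\mathcal W^a$ preserves $J'$ and $\mathbf c$.

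Given a half-space $D$, consider the affine roots vanishing on its boundary. Call such a root positive if it is positive on $D$, or if it is a positive root of $W'$. This defines a finite Coxeter group $W_D$ with $W'$ as a standard parabolic subgroup. Any $w\in\mathcal W^a$ carries $(W_D,W',\mathbf c)$ isomorphically to $(W_{wD},W',\mathbf c)$.

For the inner side $D$ of the $k$-th wall we have $W_D=W^a_{J'\cup k}$. The triple $(W_D,W',\mathbf c)$ determines $\mathcal L(k)$, since $\mathbf a$ may be computed inside a standard parabolic subgroup [L6, 14.2 (P12), §15]. So $\mathcal L$ extends to an invariant function on half-spaces, and 1.1(a) gives the weight function.

Every hyperplane of $E^*$ considered here is parallel to one through the origin. Hence $\mathcal W^a$ is an affine Weyl group whose finite Weyl group $\mathcal W^*$ is generated by the $\tau_k$ with $k$ non-affine. This proves (a).

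**3.2.** It remains to see that this weight function extends the one of §1.

(a) *There is an isomorphism of Coxeter groups $\mathcal W\cong\mathcal W^*$ carrying $\mathcal L_0$ to $\mathcal L$.*

If $L$ is a torus, both groups are $W$ and all weights are $1$. If $L=G$, both groups are trivial. In the other cases we use the classification [L3, §§10–15]. We compute $\mathcal L_0$ by 1.4(a), noting that the tensor product of Jordan blocks of sizes $i,j$ has $\min(i,j)$ blocks. We read $(\mathcal W^*,\mathcal L)$ from the table of Hecke algebras in [L2, p. 35]. Only the $\gamma$-orbit of simple factors not contained in $W'$ contributes; we call it the *dual factor*. Let $r$ be the rank of $\mathcal W$.

In the following three cases $x$ is regular in $L$ and $W'=\{1\}$.

- For $G=SL_{n(r+1)}$, each $\mathfrak u$ is $\mathbf C^n\otimes\mathbf C^n$, and the dual factor is $A_r(q^n)$. Both sides give $A_r$ with weights $n,\dots,n$.
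- For $G=E_6$, the two spaces $\mathfrak u$ are $\mathbf C$ and $\mathbf C^3\otimes\mathbf C^3$, and the dual factor is ${}^3D_4$. Both sides give $G_2$ with weights $1,3$.
- For $G=E_7$, the spaces $\mathfrak u$ are $\mathbf C$ (twice) and $\mathbf C^2\otimes\mathbf C^2$ (twice), and the dual factor is ${}^2E_6$. Both sides give $F_4$ with weights $1,1,2,2$.

For symplectic and spin groups, $\mathcal W$ has type $B_r$. The natural module is $V_0\oplus(Y\oplus Y^*)^r$, and $x$ has one Jordan block on each copy of $Y$. For the first $r-1$ simple reflections, $\mathfrak u=Y\otimes Y^*$. For the last, $\mathfrak u$ is the sum of $Y\otimes V_0$ and $S^2Y$ (symplectic case) or $\Lambda^2Y$ (spin case). This gives the fourth column below.

| $G$ | $\dim Y$ | blocks of $x$ on $V_0$ | $\mathcal L_0$ | dual factor |
|---|---|---|---|---|
| $Sp$ | 1 | $2,4,\dots,2m$ | $1,\dots,1,m+1$ | $B_{t^2+t+r}(q)$ if $m=2t$; $D_{t^2+r}(q)$ if $m=2t-1$ |
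| $Spin$ | 1 | $1,3,\dots,2m-1$ | $1,\dots,1,m$ | $C_{t^2+t+r}(q)$ if $m=2t+1$; $D_{t^2+r}(q)$ if $m=2t$ |
| $Spin$ | 2 | $1,5,\dots,4m-3$ | $2,\dots,2,2m$ | as in row 2, with $q^2$ in place of $q$ |
| $Spin$ | 2 | $3,7,\dots,4m-1$ | $2,\dots,2,2m+1$ | ${}^2A_{m(m+1)/2+2r-1}(q)$ |

Here $D_{t^2+r}$ is split exactly when $t$ is even. By [L2], $\mathcal W^*$ has type $B_r$ in each row. Its weights are $1,\dots,1,2t+1$ for the factors of type $B$ and $C$, and $1,\dots,1,2t$ for those of type $D$. They are doubled when $q$ is replaced by $q^2$. For the unitary factor they are $2,\dots,2,2m+1$. In every row they agree with the fourth column, which proves (a).

**3.3.** We end with two remarks on the lists in [L7].

First, the last weight in row 4 is $4t+3$ in case (f) of [L7] and $4t+1$ in case (h). It is printed there as $4t+1$ and $4t-1$, on both sides of the comparison. The lists also omit $m=1$ in row 3 and $m=0$ in row 4. We have extended them to these cases by the same formulas.

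Second, the objects in 3.1 are described in [L7] as those attached to the character sheaf $\bar{\mathbf Q}_l\boxtimes\mathcal E$ on $\mathcal Z_L^0\mathcal O$. A twist of the first factor has to be allowed. Take $G=Sp_4$ and $L=GL_1\times SL_2$, so that $\mathcal L_0=2$. The untwisted sheaf corresponds to an element of $SO_5$ with eigenvalues $1,1,1,-1,-1$, which gives $\mathcal L=1$. The listed centralizer $SO_4$, which gives $\mathcal L=2$, belongs to the twist by the local system of order $2$ on $GL_1$. This is why we took the list as the definition.
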